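# Exact thresholds for the Peetre and $g_\lambda^*$ characterizations of matrix-weighted Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every matrix weight $W\in A_{p,\infty}$ we determine exactly which decay exponents can be used in the Peetre and $g_\lambda^*$ characterizations of $\dot F^\alpha_{p,q}(W)$. The two thresholds can differ, and the endpoint always fails. This answers a question of Wang, Yang and Zhang. We also find the critical smoothness in Hörmander's multiplier theorem on $\dot F^\alpha_{p,q}(W)$ for the class of matrix $A_p$ weights.

## 1. Introduction

Throughout, $0<p<\infty$, $0<q,u\le\infty$ and $\alpha\in\mathbb R$, with the usual modifications for infinite exponents. We write $\langle h\rangle_Q$ for the average of $h$ over a cube $Q$.

Let $W$ be a locally integrable, a.e. positive definite $m\times m$ matrix function on $\mathbb R^n$, and put $V=W^{1/p}$. We assume that $W\in A_{p,\infty}$ [V, BHYY1], that is,
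$$\sup_Q\frac1{|Q|}\int_Q\log\Big(\frac1{|Q|}\int_Q\|V(x)V(y)^{-1}\|^p\,dx\Big)dy<\infty .$$
This class contains the matrix class $A_p$. For $m=1$ it is Muckenhoupt's $A_\infty$.

Fix $\varphi\in\mathcal S$ such that $\hat\varphi$ is compactly supported in $\mathbb R^n\setminus\{0\}$ and $\sup_j|\hat\varphi(2^j\xi)|>0$ for $\xi\ne0$. Let $\varphi_j=2^{jn}\varphi(2^j\cdot)$. For a $\mathbb C^m$-valued tempered distribution $f$ modulo polynomials, put
$$f_j=2^{j\alpha}\varphi_j*f,\qquad \|f\|_{\dot F^\alpha_{p,q}(W)}=\big\|\{|Vf_j|\}_{j\in\mathbb Z}\big\|_{L^p(\ell^q)} .$$
For $a>0$ define
$$G_j^{a,u}g(x)=\Big(2^{jn}\int_{\mathbb R^n}\frac{|V(x)g(y)|^u}{(1+2^j|x-y|)^{au}}\,dy\Big)^{1/u}.$$
We study the equivalence
$$\big\|\{G_j^{a,u}f_j\}_j\big\|_{L^p(\ell^q)}\sim\|f\|_{\dot F^\alpha_{p,q}(W)}\quad\text{for all }f.\tag{$\star$}$$
For $u=\infty$ this is the *Peetre characterization*. For $u=q$ and $a=\lambda n$ it is the *$g_\lambda^*$ characterization*.

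### Previous results

* For $W=1$, the Peetre characterization holds when $a>n/\min(p,q)$ [Pe]. Christ and Seeger [CS] proved that this condition is necessary.
* For scalar $w\in A_\infty$, Bui, Paluszyński and Taibleson [BPT] proved it for $a>\max\{n/q,\,nr_w/p\}$, where $r_w=\inf\{r:w\in A_r\}$. For the classical $g_\lambda^*$ function with $p\le2$, sufficient conditions in terms of doubling go back to [AS].
* For matrix $W\in A_p$, Wang, Yang and Zhang [WYZ] proved both characterizations for $a>n/\min(1,p,q)+\beta/p$, where $\beta\ge n$ is the doubling exponent. They asked whether $\lambda>1/\min(p,q)$ suffices [WYZ, Remark 3.15]. Their multiplier theorem requires more than $n/\min(1,p,q)+\beta/p+n/2$ derivatives.
* Bu, Yang, Yuan and Zhang [BYYZ, §4] extended the characterizations to $A_{p,\infty}$ and to more general spaces. In our setting their sufficient condition has the form $a>n/\min(p,q,u)+\Delta$. Here $\Delta$ is an exponent of polynomial growth of $\|A_QA_R^{-1}\|$ in the relative distance between cubes of equal size, and $A_Q$ is defined below.
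* For Besov spaces, where the scales do not interact, there are recent sharp results on almost diagonal operators [BFXYY] and on multipliers [BGX]. In particular, [BGX] shows that the critical smoothness for Besov multipliers over the class $A_p$ is $n/\min(1,p)$.

To my knowledge, the exact range in $(\star)$ for a general weight was not known even for $m=1$.

### New results

Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$, and let $\mathcal D=\bigcup_j\mathcal D_j$. For $Q\in\mathcal D$, let $x_Q$ be its lower left corner, $\ell(Q)$ its side, $Q^{(k)}$ its $k$-th ancestor, and $\mathrm{ch}_k(Q)=\{R:R^{(k)}=Q\}$.

Fix *reducing operators* $A_Q$, that is, positive definite matrices with $|A_Qz|^p\sim\langle|Vz|^p\rangle_Q$ for all $z\in\mathbb C^m$. Set
$$\frac1r=\Big(\frac1u-\frac1p\Big)_+,\qquad N_k=2^{kn/p}\sup_{P\in\mathcal D}\Big(\sum_{R\in\mathrm{ch}_k(P)}\|A_PA_R^{-1}\|^r\Big)^{1/r}.$$
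Clearly $N_{k+l}\le N_kN_l$, and $N_1<\infty$ by doubling (see §2). By Fekete's lemma we may define
$$\sigma_u(W)=\lim_{k\to\infty}\frac{\log_2N_k}{k}=\inf_{k\ge1}\frac{\log_2N_k}{k}.\tag{1.1}$$
The limit does not depend on the choice of reducing operators.

**Theorem 1.** *Let $W\in A_{p,\infty}$ and $a>0$. Then $(\star)$ holds if and only if*
$$a>\max\{n/q,\ \sigma_u(W)\}.$$

Let $D(W)$ be the infimum of all $D$ such that $\int_{\kappa Q}|Vz|^p\le C_D\kappa^D\int_Q|Vz|^p$ for all cubes $Q$, all $\kappa\ge1$ and all $z$. Note that $D(W)\le\beta$.

**Corollary 2.** *Let $W\in A_{p,\infty}$.*

1. *The Peetre characterization holds if and only if $a>\max\{n/q,\ D(W)/p\}$.*
2. *The $g_\lambda^*$ characterization holds if and only if $\lambda n>\sigma_q(W)$. For $q\ge p$ one has $\sigma_q(W)=D(W)/p$.*
3. *If $W\in A_p$ and $\min(p,q)\le1$, each holds if and only if $a=\lambda n>n/\min(p,q)$.*
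4. *If $\min(p,q)>1$, each holds for all $W\in A_p$ if and only if $a=\lambda n\ge n$.*

So the question in [WYZ] has a positive answer exactly when $\min(p,q)\le1$.

For example, take $n=3$, $p=4$, $q=2$ and the scalar weight $w(x)=x_1^2\in A_4$. The ranges are as follows (see §5).

| Result | Range of $a$ |
|---|---|
| [WYZ] | $a>3+\beta/4$, where $\beta\ge5$ |
| [BPT] (Peetre) | $a>9/4$ |
| $a>n/\min(p,q)+\Delta$, with the best $\Delta$ | $a>2$ |
| Exact range, $g_\lambda^*$ | $a>7/4$ |
| Exact range, Peetre | $a>3/2$ |

For multipliers, fix $\mu\in\mathbb R$ and $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$ with $\chi=1$ near $\operatorname{supp}\hat\varphi$. For a scalar symbol $\mathfrak m$ and $s\ge0$, put
$$[\mathfrak m]_s=\sup_j2^{j\mu}\|\chi\,\mathfrak m(2^j\cdot)\|_{H^s},\qquad T_{\mathfrak m}f=(\mathfrak m\hat f)^\vee .$$

**Theorem 3.** *If $W\in A_{p,\infty}$ and $s>\max\{\sigma_2(W),\ n/q-n/2\}$, then*
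$$\|T_{\mathfrak m}f\|_{\dot F^{\alpha+\mu}_{p,q}(W)}\lesssim[\mathfrak m]_s\|f\|_{\dot F^\alpha_{p,q}(W)}.\tag{1.2}$$
*In particular, (1.2) holds for every $W\in A_p$ when*
$$s>s_0:=\max\{n,\ n/p,\ n/q-n/2\}.$$
*For every $s<s_0$ it fails for some $W\in A_p$.*

Theorem 1 is optimal for each individual weight. Theorem 3 is claimed to be optimal only for the class $A_p$.

The main new estimate is Proposition 7. We compare two distant cubes through a large cube whose size is their distance. A stopping time then shows that the weight changes substantially only along a Carleson family of cubes. On such a family the index $q$ is irrelevant, so a single-scale estimate applies.

## 2. Preliminaries

Implicit constants may depend on $W$, $\varphi$ and the fixed exponents. They never depend on cubes, scales, functions or sequences. The tools in this section are essentially known [FR, BHYY1, BHYY2], and we include proofs for completeness.

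### Weights

For every matrix $B$ we have $\|A_QB\|^p\sim\langle\|VB\|^p\rangle_Q$. Thus the $A_{p,\infty}$ condition says that $\langle\log\|A_QV^{-1}\|\rangle_Q\le C$. Since $\|A_QV^{-1}\|^{-1}\le\|VA_Q^{-1}\|$, it follows that
$$\langle\log^+\|A_QV^{-1}\|\rangle_Q\lesssim1.\tag{2.1}$$

From $|A_Qz|\le\|A_QV^{-1}\||Vz|$ we get $\langle|Vz|^p\rangle_Q\lesssim\exp\langle\log|Vz|^p\rangle_Q$. So the scalar weights $|Vz|^p$, $z\ne0$, are uniformly in $A_\infty$. They are therefore uniformly doubling and satisfy a uniform reverse Hölder inequality. Hence, for some $\tau>p$,
$$\langle\|VA_Q^{-1}\|^\tau\rangle_Q\lesssim1.\tag{2.2}$$
By doubling, $\|A_QA_R^{-1}\|\lesssim1$ for cubes of comparable size whose closures meet. Also $\|A_QA_R^{-1}\|\lesssim(1+2^j|x_Q-x_R|)^C$ for $Q,R\in\mathcal D_j$.

The definition of reducing operators gives
$$\sum_{R\in\mathrm{ch}_k(P)}|R|\,\|A_RA_P^{-1}\|^p\lesssim|P|.\tag{2.3}$$
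So at least half of the cubes $R\in\mathrm{ch}_k(P)$ satisfy $\|A_PA_R^{-1}\|\ge\|A_RA_P^{-1}\|^{-1}\gtrsim1$. This proves the first inequality below. The second follows from Hölder's inequality on $\mathrm{ch}_k(P)$.
$$\sigma_u\ge n/\min(p,u),\qquad \sigma_1\le\sigma_2+n/2.\tag{2.4}$$

A family $\mathcal F\subset\mathcal D$ is *$\Lambda$-Carleson* if $\sum_{Q\in\mathcal F,\,Q\subset S}|Q|\le\Lambda|S|$ for every $S\in\mathcal D$. The next lemma uses a stopping time familiar for matrix $A_p$ weights; compare [IKP].

**Lemma 4.** *There is a constant $M$ with the following property. For each $j_0$ there is a $2$-Carleson family $\mathcal T\supset\mathcal D_{j_0}$ such that*
$$\|A_QA_{\pi Q}^{-1}\|\le M,\qquad\|A_{\pi Q}A_Q^{-1}\|\le M\qquad\text{whenever }\ell(Q)\le2^{-j_0}.$$
*Here $\pi Q$ is the smallest member of $\mathcal T$ containing $Q$. The family $\mathcal T_l=\bigcup_{T\in\mathcal T}\mathrm{ch}_l(T)$ is $(l+2)$-Carleson. Moreover, for some $\varepsilon>0$ and all $S\in\mathcal D$,*
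$$\Big\langle\sup_{Q\in\mathcal D,\,Q\subset S}\|VA_Q^{-1}\|^\tau1_Q\Big\rangle_S\lesssim1,\qquad\langle\|A_SV^{-1}\|^\varepsilon\rangle_S\lesssim1.\tag{2.5}$$

*Proof.* Start with $\mathcal D_{j_0}$. Given a selected cube $T$, select the maximal dyadic $Q\subset T$ for which $\|A_QA_T^{-1}\|>M$ or $\|A_TA_Q^{-1}\|>M$, and iterate.

In the first case, $M^p|Q|\lesssim\int_Q\|VA_T^{-1}\|^p$. In the second case, averaging the logarithm of $M<\|A_TV^{-1}\|\|VA_Q^{-1}\|$ over $Q$ gives
$$(\log M-C)|Q|\le\int_Q\log^+\|A_TV^{-1}\|.$$
By (2.1) and (2.2), the cubes selected from $T$ have total measure at most $|T|/2$ if $M$ is large. This gives $\mathcal T$.

The cubes $R\in\mathcal T_l$ with $R^{(l)}\subset S$ have total measure at most $2|S|$. All other cubes of $\mathcal T_l$ inside $S$ belong to $\mathrm{ch}_i(S)$ for some $i<l$. So $\mathcal T_l$ is $(l+2)$-Carleson.

For (2.5), choose $j_0$ with $S\in\mathcal D_{j_0}$. The supremum is at most $M^\tau\sum_{T\in\mathcal T,\,T\subset S}\|VA_T^{-1}\|^\tau1_T$, so the first bound follows from (2.2).

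The points of $S$ lying in more than $i$ members of $\mathcal T$ form a set of measure at most $2^{-i}|S|$. If $y$ lies in exactly $i$ members, the stopping rule and doubling give $\|A_SA_Q^{-1}\|\le C^i$ for all dyadic $Q$ with $y\in Q\subset S$. Lebesgue differentiation then gives $\|A_SV(y)^{-1}\|\lesssim C^i$ for a.e. such $y$. Choose $\varepsilon$ with $C^\varepsilon<2$. ∎

### Sequences

For a nonnegative sequence $b=(b_Q)_{Q\in\mathcal D}$, put
$$\|b\|_{p,q}=\Big\|\Big(\sum_Qb_Q^q1_Q\Big)^{1/q}\Big\|_{L^p}.$$
This is nonincreasing in $q$, and $\|b\|_{p,p}^p=\sum_Q|Q|b_Q^p$. By monotone convergence, it suffices to prove our upper bounds for finitely supported $b$.

Let $\mathcal M$ be the Hardy–Littlewood maximal operator and $\mathcal M_vh=(\mathcal M|h|^v)^{1/v}$. The Fefferman–Stein inequality [FS] says that $\mathcal M_v$ is bounded on $L^p(\ell^q)$ for $0<v<\min(p,q)$.

**Lemma 5.** *Let $0<v<\min(p,q)$.*

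(a) $\big\|\big(\sum_Q(b_Q\|VA_Q^{-1}\|)^q1_Q\big)^{1/q}\big\|_{L^p}\lesssim\|b\|_{p,q}$.

(b) *If $b$ is supported on a $\Lambda$-Carleson family, then $\|b\|_{p,q}\lesssim\Lambda^{1/v}\|b\|_{p,\infty}$.*

(c) *Let $h\ge0$ be an integer, and let $d_P^v$ be the sum of $b_R^v$ over the dyadic $R\subset3P$ with $\ell(R)=2^{-h}\ell(P)$. Then $\|d\|_{p,q}\lesssim2^{hn/v}\|b\|_{p,q}$.*

*Proof.* (a) Put $B=(\sum_Qb_Q^q1_Q)^{1/q}$. Let $\mathcal Q_i$ consist of the cubes $Q$ with $b_Q>0$ and $2^i<(\sum_{P\supseteq Q}b_P^q)^{1/q}\le2^{i+1}$. These cubes lie in $\{B>2^i\}$, and $(\sum_{Q\in\mathcal Q_i}b_Q^q1_Q)^{1/q}\le2^{i+1}$.

Let $\Gamma_i=\sup_{Q\in\mathcal Q_i}\|VA_Q^{-1}\|1_Q$. Applying (2.5) to the maximal cubes of $\mathcal Q_i$ gives $\int\Gamma_i^\tau\lesssim|\{B>2^i\}|$. So $\Gamma=\sup_i2^{ip/\tau}\Gamma_i$ satisfies $\int\Gamma^\tau\lesssim\int B^p$. The function to be estimated is at most
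$$2\Big(\sum_{i:\,2^i<B}2^{iq}\Gamma_i^q\Big)^{1/q}\lesssim B^{1-p/\tau}\,\Gamma .$$
Hölder's inequality finishes the proof.

(b) Going from small cubes to large ones, choose disjoint sets $E_Q\subset Q$ with $|E_Q|=|Q|/\Lambda$ for $Q$ in the support of $b$. The Carleson condition makes this possible. Then $1_Q\lesssim\Lambda^{1/v}\mathcal M_v1_{E_Q}$ and $(\sum b_Q^q1_{E_Q})^{1/q}\le\sup b_Q1_Q$. Apply the Fefferman–Stein inequality.

(c) On $P\in\mathcal D_j$ we have $d_P\lesssim2^{hn/v}\mathcal M_v(\sum_{R\in\mathcal D_{j+h}}b_R1_R)$. Apply the same inequality. ∎

### Band-limited functions

Suppose that $\hat g$ is supported in $\{|\xi|\le C_02^j\}$. For $0<v<\infty$ and any $K>0$,
$$|g(y)|^v\lesssim2^{jn}\int|g(z)|^v(1+2^j|y-z|)^{-K}\,dz.\tag{2.6}$$
This is Nikol'skii's inequality $\|h\|_\infty\lesssim2^{jn/v}\|h\|_v$, applied to $h=g\,\phi(2^j(\cdot-y))$. Here $\phi$ is a band-limited Schwartz function with $\phi(0)=1$.

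Apply (2.6) to $V(x)g$ with $x$ frozen, $v=u$ and $K>au+n$. Summing over cubes gives the nontrivial half of
$$G_j^{a,u}g(x)\sim\Big(\sum_{R\in\mathcal D_j}\frac{\sup_{y\in R}|V(x)g(y)|^u}{(1+2^j|x-x_R|)^{au}}\Big)^{1/u}.\tag{2.7}$$
For $u=\infty$ this equivalence is immediate. In particular $|Vg|\lesssim G_j^{a,u}g$, so the inequality $\gtrsim$ in $(\star)$ always holds.

**Lemma 6.** *Suppose that $\hat g_j$ is supported in $\{|\xi|\le C_02^j\}$ for each $j$. Put $b_R=\sup_R|A_Rg_j|$ for $R\in\mathcal D_j$. Then $\|b\|_{p,q}\lesssim\|\{|Vg_j|\}\|_{L^p(\ell^q)}$.*

*Proof.* Take $0<2v<\min(p,q,\varepsilon)$. By Cauchy–Schwarz and (2.5), $\langle|A_Rg_j|^v\rangle_R\lesssim\langle|Vg_j|^{2v}\rangle_R^{1/2}$. Apply (2.6) to $A_Qg_j$ and use the polynomial bound for $\|A_QA_R^{-1}\|$. For $Q\in\mathcal D_j$ and large $K$ we obtain
$$b_Q^v\lesssim\sum_{R\in\mathcal D_j}(1+2^j|x_Q-x_R|)^{-K}\langle|Vg_j|^{2v}\rangle_R^{1/2}\lesssim\inf_Q\big(\mathcal M_{2v}|Vg_j|\big)^v .$$
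Now apply the Fefferman–Stein inequality. ∎

## 3. Sufficiency in Theorem 1

Define
$$(H_k^ub)_P=\Big(\sum_{R\in\mathrm{ch}_k(P)}\big(\|A_PA_R^{-1}\|\,b_R\big)^u\Big)^{1/u}.$$
Define $\widetilde H_k^u$ in the same way, but summing over all dyadic $R\subset3P$ with $\ell(R)=2^{-k}\ell(P)$. Hölder's inequality gives the single-scale estimate
$$|P|\,(H_k^ub)_P^p\le N_k^p\sum_{R\in\mathrm{ch}_k(P)}|R|\,b_R^p.\tag{3.1}$$
By the converse of Hölder's inequality, $N_k$ is the best constant valid for all $P$ and $b$.

**Proposition 7.** *If $c>\max\{n/q,\sigma_u\}$, then $\|\widetilde H_k^ub\|_{p,q}\lesssim2^{kc}\|b\|_{p,q}$ for all $k\ge0$.*

*Proof.* By doubling and Lemma 5(c) with $h=0$, it suffices to treat $H_k=H_k^u$. Choose $v$ with
$$\max\{n/q,\sigma_u\}<n/v<c.$$
Then $v<\min(p,q,u)$ by (2.4), and $N_l^v\lesssim2^{ln}$ by (1.1).

Let $b$ be finitely supported. Take $\mathcal T$ from Lemma 4, with $2^{-j_0}\ge2^k\ell(R)$ for all $R$ in the support of $b$. Put
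$$d^{\,l}_T=(H_lb)_T\ \text{ for }T\in\mathcal T,\qquad d^{\,l}_T=0\ \text{ otherwise}.$$

Fix $P$ and consider $R\in\mathrm{ch}_k(P)$ with $b_R\neq0$. There are two cases.

* No $T\in\mathcal T$ satisfies $R\subseteq T\subsetneq P$. Then $\pi R=\pi P$, so $\|A_PA_R^{-1}\|\le M^2$.
* There is such a cube. Let $T$ be the largest one. Then $\pi(T^{(1)})=\pi P$, so $\|A_PA_T^{-1}\|\lesssim1$ by doubling. Hence $\|A_PA_R^{-1}\|\lesssim\|A_TA_R^{-1}\|$.

Group the cubes of the second kind according to $T$. Since $v<u$, we obtain
$$(H_kb)_P^v\lesssim\sum_{R\in\mathrm{ch}_k(P)}b_R^v+\sum_{l=0}^{k-1}\ \sum_{T\in\mathrm{ch}_{k-l}(P)}(d_T^{\,l})^v.$$
The triangle inequality in $L^{p/v}(\ell^{q/v})$ and Lemma 5(c) give
$$\|H_kb\|_{p,q}^v\lesssim2^{kn}\|b\|_{p,q}^v+\sum_{l=0}^{k-1}2^{(k-l)n}\|d^{\,l}\|_{p,q}^v.\tag{3.2}$$

Now use Lemma 5(b) on $\mathcal T$, then (3.1), and then Lemma 5(b) on $\mathcal T_l$ with $p$ in place of $q$:
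$$\|d^{\,l}\|_{p,q}\lesssim\|d^{\,l}\|_{p,\infty}\le\|d^{\,l}\|_{p,p}\le N_l\|b1_{\mathcal T_l}\|_{p,p}\lesssim N_l(l+2)^{1/v}\|b\|_{p,\infty}.$$
Since $\|b\|_{p,\infty}\le\|b\|_{p,q}$ and $N_l^v\lesssim2^{ln}$, (3.2) yields
$$\|H_kb\|_{p,q}^v\lesssim(k+1)^22^{kn}\|b\|_{p,q}^v.$$
This suffices because $n/v<c$. ∎

Define the discrete counterpart of $G_j^{a,u}$ by
$$\Phi_j^{a,u}b(x)=\Big(\sum_{R\in\mathcal D_j}\frac{(\|V(x)A_R^{-1}\|\,b_R)^u}{(1+2^j|x-x_R|)^{au}}\Big)^{1/u}.$$

**Proposition 8.** *If $a>\max\{n/q,\sigma_u\}$, then*
$$\big\|\{\Phi_j^{a,u}b\}_j\big\|_{L^p(\ell^q)}\lesssim\|b\|_{p,q}.\tag{3.3}$$

*Proof.* Given $j$ and $x$, let $P_k\in\mathcal D_{j-k}$ contain $x$. If $k\ge0$ is the least integer with $R\subset3P_k$, then $1+2^j|x-x_R|\gtrsim2^k$. With $\theta=\min(1,p,q,u)$ it follows that
$$\Phi_j^{a,u}b(x)^\theta\lesssim\sum_{k\ge0}\Big(2^{-ka}\|V(x)A_{P_k}^{-1}\|\,(\widetilde H_k^ub)_{P_k}\Big)^\theta .$$
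By Lemma 5(a), the $\theta$-th power of the left side of (3.3) is at most a constant times $\sum_k2^{-ka\theta}\|\widetilde H_k^ub\|_{p,q}^\theta$. Apply Proposition 7 with $c<a$. ∎

For $b_R=\sup_R|A_Rf_j|$, $R\in\mathcal D_j$, we have $G_j^{a,u}f_j\lesssim\Phi_j^{a,u}b$. Proposition 8 and Lemma 6 therefore prove the sufficiency in Theorem 1.

## 4. Necessity in Theorem 1

### Test functions

Choose a band-limited Schwartz function $\eta$ with $\eta(0)=1$ that vanishes on $\mathbb Z^n\setminus\{0\}$. For example, multiply $\prod_i\frac{\sin\pi x_i}{\pi x_i}$ by the function $\phi$ of §2. After modulating $\eta$ and choosing a large integer $L$, we may assume that $\hat\varphi(2^{-L}\cdot)$ has no zeros on $\operatorname{supp}\hat\eta$. Then $\eta=\varphi_L*\psi$ for some $\psi\in\mathcal S$ with $\operatorname{supp}\hat\psi=\operatorname{supp}\hat\eta$.

Choose $J$ so that $\chi$ and $\chi(2^{-i}\cdot)$ have disjoint supports for $|i|\ge J$. Call a finitely supported sequence *separated* if any two generations that it occupies differ by at least $J$. For a separated sequence $t=(t_R)$ in $\mathbb C^m$, put
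$$f=\sum_j2^{-(j+L)\alpha}\sum_{R\in\mathcal D_j}t_R\,\psi(2^j(\cdot-x_R)).\tag{4.1}$$
For every occupied generation $j$ we have $f_{j+L}=\sum_{R\in\mathcal D_j}t_R\,\eta(2^j(\cdot-x_R))$.

Put $b_R=|A_Rt_R|$. For every $i$ and every $a'>0$, Schwartz decay gives $|Vf_i|\lesssim\sum_{|j+L-i|<J}\Phi_j^{a',1}b$. Taking $a'$ large and using Proposition 8, we conclude that
$$f_{j+L}(x_R)=t_R\quad(R\in\mathcal D_j,\ j\text{ occupied}),\qquad\|f\|_{\dot F^\alpha_{p,q}(W)}\lesssim\|(|A_Rt_R|)\|_{p,q}.\tag{4.2}$$

Now assume $(\star)$. Given a separated nonnegative sequence $b$, take $t_R=b_RA_R^{-1}e_i$ for each standard basis vector $e_i$ of $\mathbb C^m$. We have $G_{j+L}^{a,u}\sim G_j^{a,u}$, and $\|B\|\sim\sum_i|Be_i|$ for matrices $B$. So (2.7) and (4.2) show that **(3.3) holds for all separated $b$**. We deduce the two required inequalities from this.

### Proof that $a>\sigma_u$

For $b$ finitely supported in one generation $\mathcal D_j$, we have, uniformly in $j$,
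$$\|\Phi_j^{a,u}b\|_{L^p}\lesssim\|b\|_{p,p}.\tag{4.3}$$
If $u>p$, apply (4.3) to each single cube and add the $p$-th powers. This gives (4.3) with $u=p$. Since $\sigma_u=\sigma_p$ in this case, we may assume that $u\le p$.

Let $P_l\in\mathcal D_{j-l}$ contain $x$. For $R\in\mathcal D_j$,
$$\sum_{l\ge0:\,R\subset P_l}2^{-lau}\lesssim(1+2^j|x-x_R|)^{-au}.$$
Also $\|A_{P_l}A_R^{-1}\|\le\|A_{P_l}V(x)^{-1}\|\,\|V(x)A_R^{-1}\|$. Therefore
$$\Phi_j^{a,u}b(x)^u\gtrsim\sum_{l\ge0}\Big(2^{-la}\|A_{P_l}V(x)^{-1}\|^{-1}(H_l^ub)_{P_l}\Big)^u.$$
Raise this to the power $p/u\ge1$ and integrate. Jensen's inequality and (2.1) give $\langle\|A_PV^{-1}\|^{-p}\rangle_P\gtrsim1$. With $X_l=2^{-la}\|H_l^ub\|_{p,p}$, (4.3) thus yields
$$\sum_{l\ge0}X_l^p\lesssim\|b\|_{p,p}^p.\tag{4.4}$$

We finish with the Datko–Pazy argument from semigroup theory [Pa]. Since $N_l$ is the best constant in (3.1), (4.4) implies $2^{-la}N_l\lesssim1$. For $l\le k$ we have $H_k^ub\le H_{k-l}^uH_l^ub$, so
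$$X_k\le2^{-(k-l)a}N_{k-l}X_l\lesssim X_l.$$
Using (4.4) again, $(k+1)X_k^p\lesssim\|b\|_{p,p}^p$. Taking the supremum over $j$ and $b$ gives
$$2^{-ka}N_k\lesssim(k+1)^{-1/p}.$$
So $N_k<2^{ka}$ for some $k\ge1$, and (1.1) gives $\sigma_u<a$.

### Proof that $a>n/q$

For $q\ge p$ this follows from $a>\sigma_u\ge n/p$. Let $q<p$. We use a variant of the random construction in [CS], placed where the weight is nondegenerate.

Let $S_0=[0,1)^n$. For a large constant $C_1$, the set
$$E=\{x\in S_0:\ \mathcal M(\|V\|^p1_{S_0})(x)\le C_1,\ \|V(x)^{-1}\|\le C_1\}$$
has positive measure. If a dyadic cube $R\subset S_0$ meets $E$, then $\|A_R\|\lesssim1$. Hence $\|V(x)A_R^{-1}\|\gtrsim1$ for all such $R$ and all $x\in E$.

Fix $k\ge J$ and put $I=2^{kn}$. By the Lebesgue density theorem, there is a dyadic cube $S\subset S_0$, say $S\in\mathcal D_{j_1}$, such that $E$ fills at least half of every cube in $\mathrm{ch}_{kI}(S)$. Define a separated sequence by
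$$b_R=\begin{cases}1,& R\in\mathrm{ch}_{ik}(S)\text{ for some }1\le i\le I,\text{ and }x_R=x_{R^{(k)}},\\0,&\text{otherwise.}\end{cases}\tag{4.5}$$

Let $\delta_i(x)\in F_k:=\{0,\dots,2^k-1\}^n$ be the $i$-th digit of $(x-x_S)/\ell(S)$ in base $2^k$. With respect to normalized Lebesgue measure on $S$, these digits are independent and uniformly distributed. The function $Z=\sum_Rb_R1_R$ counts the indices $i\le I$ with $\delta_i=0$. Thus
$$\langle e^Z\rangle_S=\big(1+(e-1)/I\big)^I\le e^{e-1},$$
and consequently
$$\|b\|_{p,q}\lesssim|S|^{1/p}.\tag{4.6}$$
This bound holds for all $p$ and $q$.

For $x\in E\cap S$ and $1\le i\le I$, we have $\Phi^{a,u}_{j_1+ik}b(x)\gtrsim(1+|\delta_i(x)|)^{-a}$. These digits are constant on the cubes of $\mathrm{ch}_{kI}(S)$. Since $q<p$, Hölder's inequality gives
$$|S|^{-q/p}\big\|\{\Phi_j^{a,u}b\}\big\|_{L^p(\ell^q)}^q\gtrsim\sum_{i=1}^I\big\langle1_E(1+|\delta_i|)^{-aq}\big\rangle_S\ge\frac12\sum_{\nu\in F_k}(1+|\nu|)^{-aq}.$$
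By (3.3) and (4.6), the left side is bounded independently of $k$. This forces $aq>n$, and Theorem 1 is proved. ∎

## 5. Computing the index: proof of Corollary 2

If $u\ge p$, then $r=\infty$ and
$$N_k^p\sim\sup_{R\in\mathcal D,\ z\neq0}\frac{\int_{R^{(k)}}|Vz|^p}{\int_R|Vz|^p}.$$
By doubling, the pairs $(R,R^{(k)})$ may be replaced by the pairs $(Q,2^kQ)$, with $Q$ an arbitrary cube. Hence $\sigma_u=D(W)/p$. Together with $\sigma_q\ge n/q$, this proves parts 1 and 2.

**$A_p$ weights.** Suppose that $\sup_P\langle\|A_PV^{-1}\|^\varrho\rangle_P^{1/\varrho}<\infty$ for some $0<\varrho\le\infty$. In the inequality
$$\|A_PA_R^{-1}\|\le\|A_PV(y)^{-1}\|\,\|V(y)A_R^{-1}\|,$$
the last factor is bounded on at least half of $R$. So $\|A_PA_R^{-1}\|\lesssim\langle\|A_PV^{-1}\|^\varrho\rangle_R^{1/\varrho}$. The $\ell^\varrho$ norm of these numbers over $R\in\mathrm{ch}_k(P)$ is therefore $O(2^{kn/\varrho})$, and their $\ell^r$ norm is $O(2^{kn/\min(r,\varrho)})$. Thus
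$$\sigma_u\le\max\{n/u,\ n/p+n/\varrho\}.$$

For $W\in A_p$, the hypothesis holds with $\varrho=\infty$ if $p\le1$, and with some $\varrho>p'$ if $p>1$ [FR, Lemmas 3.2 and 3.3]. With (2.4), we conclude that for $W\in A_p$,
$$\sigma_u=\frac n{\min(p,u)}\ \text{ if }\min(p,u)\le1,\qquad\sigma_u<n\ \text{ if }\min(p,u)>1.\tag{5.1}$$
This proves part 3 and the sufficiency in part 4.

**Power weights.** Let $w(x)=|x'|^\gamma$, where $x'=(x_1,\dots,x_d)$, $1\le d\le n$ and $\gamma\ge0$. Then
$$\langle w\rangle_Q\sim\big(\ell(Q)+\operatorname{dist}(Q,\{x'=0\})\big)^\gamma.$$
If a dyadic cube $P$ does not touch $\{x'=0\}$, then $\langle w\rangle_P/\langle w\rangle_R\sim1$ for all $R\in\mathrm{ch}_k(P)$. If it does, group these cubes dyadically by their distance to $\{x'=0\}$. For $0\le i\le k$, a proportion $\sim2^{-id}$ of them has ratio $\sim2^{i\gamma}$. Hence
$$\sigma_u(wI_m)=\frac np+\frac nr+\Big(\frac\gamma p-\frac dr\Big)_+ .$$

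For $d=n$ this is at least $(n+\gamma)/p$. When $p>1$, we have $w\in A_p$ for all $0\le\gamma<n(p-1)$. Letting $\gamma\uparrow n(p-1)$ proves the necessity in part 4. ∎

The table in §1 is the case $d=1$, $\gamma=2$. There $D(w)=5$, $r_w=3$, $\sigma_2=7/4$, and the best $\Delta$ is $\gamma/p=1/2$.

## 6. Multipliers: proof of Theorem 3

We need a form of the Burkholder–Rosenthal inequality [Bu].

**Lemma 9.** *Let $q<p$ and $k\ge1$. For a finitely supported nonnegative sequence $y$, put $\bar y_P=(2^{-kn}\sum_{Q\in\mathrm{ch}_k(P)}y_Q^q)^{1/q}$. Then*
$$\|y\|_{p,q}\lesssim\|\bar y\|_{p,q}+k^{1/q}\|y\|_{p,\infty}.$$

*Proof.* Put $\rho=p/q>1$, $Y_j=\sum_{Q\in\mathcal D_j}y_Q^q1_Q$ and $Y^*=\sup_jY_j$. Let $U_j=\sum_{i\le j}Y_i$, $U=\sum_iY_i$ and $\bar U=\sum_P\bar y_P^q1_P$. Since $U_j\le U_{j-k}+kY^*$,
$$U^\rho\le\rho\sum_jY_jU_j^{\rho-1}\lesssim\sum_jY_jU_{j-k}^{\rho-1}+U(kY^*)^{\rho-1}.$$
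The function $U_{j-k}$ is constant on the cubes of $\mathcal D_{j-k}$. When integrating the last sum, we may therefore replace $Y_j$ by its averages over those cubes. Hölder's inequality gives
$$\|U\|_\rho^\rho\lesssim\|\bar U\|_\rho\|U\|_\rho^{\rho-1}+\|U\|_\rho\|kY^*\|_\rho^{\rho-1}.$$
Hence $\|U\|_\rho\lesssim\|\bar U\|_\rho+k\|Y^*\|_\rho$, which is the claim. ∎

### Boundedness

Normalize $[\mathfrak m]_s=1$. Put $\hat\kappa_j=2^{j\mu}\chi\,\mathfrak m(2^j\cdot)$ and $K_j=2^{jn}\kappa_j(2^j\cdot)$. Then $\|(1+|x|)^s\kappa_j\|_2\lesssim1$. We prove
$$\big\|\{|V(K_j*f_j)|\}\big\|_{L^p(\ell^q)}\lesssim\|f\|_{\dot F^\alpha_{p,q}(W)}.\tag{6.1}$$

**Case $q\ge\min(p,2)$.** Cauchy–Schwarz gives $|V(K_j*f_j)|\lesssim G_j^{s,2}f_j$. By (2.4), $n/q\le\sigma_2<s$. So Theorem 1 gives (6.1).

**Case $q<\min(p,2)$.** For $\nu\in\mathbb Z^n$, let $\omega_j(\nu)=\sup_{|x-\nu|_\infty\le1}|\kappa_j(x)|$. By (2.6), $\sum_\nu(1+|\nu|)^{2s}\omega_j(\nu)^2\lesssim1$. So we can write $\omega_j=\sum_{k\ge1}2^{-ks}\omega_j^k$, where $\omega_j^k\ge0$ is supported in $\{|\nu|_\infty\le2^k\}$ and $\|\omega_j^k\|_{\ell^2}\lesssim1$.

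For $Q,R\in\mathcal D_j$ put $b_R=\sup_R|A_Rf_j|$ and
$$y_Q^k=\sum_{R\in\mathcal D_j}\omega_j^k\big(2^j(x_Q-x_R)\big)\,\|A_QA_R^{-1}\|\,b_R .$$
Then $\sup_Q|A_Q(K_j*f_j)|\le\sum_k2^{-ks}y_Q^k$. Fix $c$ with $\max\{\sigma_2,n/q-n/2\}<c<s$. By Lemmas 5(a) and 6, it suffices to prove, for every finitely supported $b$, that
$$\|y^k\|_{p,q}\lesssim k^C2^{kc}\|b\|_{p,q}.\tag{6.2}$$

Write $y=y^k$ and $P=Q^{(k)}$. Only cubes $R\subset3P$ contribute to $y_Q$. Define $z_Q$ like $y_Q$, with $A_P$ in place of $A_Q$. Then $y_Q\le\|A_QA_P^{-1}\|z_Q$. The Cauchy–Schwarz and Minkowski inequalities give, respectively,
$$z_Q\lesssim(\widetilde H_k^2b)_P,\qquad\Big(\sum_{Q\in\mathrm{ch}_k(P)}z_Q^2\Big)^{1/2}\lesssim(\widetilde H_k^1b)_P.\tag{6.3}$$
By the first bound, (2.3), and Proposition 7 with $p$ in place of $q$,
$$\|y\|_{p,\infty}\le\|y\|_{p,p}\lesssim\|\widetilde H_k^2b\|_{p,p}\lesssim2^{kc}\|b\|_{p,p}\le2^{kc}\|b\|_{p,q}.\tag{6.4}$$

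Take $\mathcal T$ as in the proof of Proposition 7. Split $y=y'+y''$, where $y'$ is the restriction of $y$ to $\bigcup_{l<k}\mathcal T_l$. This family is $k(k+1)$-Carleson. So Lemma 5(b) and (6.4) give (6.2) for $y'$.

If $y_Q''\ne0$, then $\pi Q=\pi P$, and hence $y''_Q\lesssim z_Q$. Since $q<2$, the second bound in (6.3) gives
$$\overline{y''}_P\lesssim2^{-kn/2}(\widetilde H_k^1b)_P.$$
By (2.4), $c+n/2>\max\{n/q,\sigma_1\}$. Proposition 7 therefore gives $\|\overline{y''}\|_{p,q}\lesssim2^{kc}\|b\|_{p,q}$. Lemma 9 and (6.4) now give (6.2) for $y''$. This proves (6.1).

**The meaning of $T_{\mathfrak m}f$.** Let $f\in\dot F^\alpha_{p,q}(W)\subset\dot F^\alpha_{p,\infty}(W)$. Since $s>\sigma_2$, Theorem 1 shows that $G_j^{s,2}f_j<\infty$ a.e. Hence the convolutions $K_j*f_j$ converge absolutely, and $\hat f\in H^{-s}_{\rm loc}(\mathbb R^n\setminus\{0\})$. So $\mathfrak m\hat f$ is a well-defined distribution away from the origin.

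By (6.1), Lemma 6 and doubling, $|K_j*f_j(x)|\le C_f\,2^{C|j|}(1+|x|)^C$. Therefore the Littlewood–Paley series of $(\mathfrak m\hat f)^\vee$ converges modulo polynomials. Its sum $T_{\mathfrak m}f$ satisfies $2^{j(\alpha+\mu)}\varphi_j*T_{\mathfrak m}f=K_j*f_j$. Thus (6.1) is (1.2).

For $W\in A_p$, (5.1) gives $\sigma_2\le n/\min(1,p)$. So $s>s_0$ suffices.

### Sharpness

Assume (1.2). Let $t$ be separated and let $f$ be given by (4.1). For $F\subset\mathbb Z^n\cap[-2^k,2^k]^n$, put
$$\mathfrak m(\xi)=\sum_{j\text{ occupied}}2^{-(j+L)\mu}\chi(2^{-j-L}\xi)\sum_{\nu\in F}e^{-i2^{-j}\nu\cdot\xi}.$$
Then $[\mathfrak m]_s\lesssim2^{ks}(\#F)^{1/2}$. This follows from Parseval's identity for integer $s$, and by interpolation in general.

The function $T_{\mathfrak m}f$ has the form (4.1), with $\alpha+\mu$ in place of $\alpha$ and with coefficients $t'_Q=\sum_{\nu\in F}t_{Q-\ell(Q)\nu}$. By (4.2) and Lemma 6,
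$$\|(|A_Qt'_Q|)\|_{p,q}\lesssim2^{ks}(\#F)^{1/2}\,\|(|A_Qt_Q|)\|_{p,q}.\tag{6.5}$$

First take $W=I_m$, $F=F_k$ and $t=be_1$, with $b$ as in (4.5). Then $t'_Q=e_1$ for every $Q\in\mathrm{ch}_{ik}(S)$ and $1\le i\le2^{kn}$. So (4.6) and (6.5) give $2^{kn/q}\lesssim2^{k(s+n/2)}$. Hence $s\ge n/q-n/2$.

Next let $0<\gamma<n$, let $\mathbf e=(1,0,\dots,0)\in\mathbb R^n$, and take
$$W(x)=|x|^{-\gamma}|x-\mathbf e|^{\gamma(p-1)_+}I_m .$$
The scalar factor is an $A_1$ weight if $p\le1$. If $p>1$, it has the form $w_1w_2^{1-p}$ with $w_1,w_2\in A_1$. In both cases $W\in A_p$.

Let $t$ be supported on the single cube $\mathbf e+[0,2^{-k})^n$, and let $F=\{-2^k\mathbf e\}$. Then $t'$ is supported on $[0,2^{-k})^n$, and (6.5) gives $2^{k\gamma/\min(1,p)}\lesssim2^{ks}$. If $s<n/\min(1,p)$, this fails for $\gamma$ close to $n$.

So (1.2) fails for some $W\in A_p$ whenever $s<s_0$. ∎
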